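\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setenumerate{label={{\normalfont({\roman*})}},leftmargin=8mm,itemsep=3pt,topsep=3pt}
\usepackage[margin=3cm]{geometry}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calU}{\mathcal{U}}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{thm}[prop]{Theorem}

\begin{document}

\title{Recognizing slack matrices of $2$-level polytopes in quasi-polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
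\maketitle

\begin{abstract}
A polytope is $2$-level if it has a slack matrix with entries in $\{0,1\}$. Aprile, Conforti, Faenza, Fiorini, Huynh and Macchia conjectured that such matrices can be recognized in polynomial time, and proved this for matroid base polytopes and for stable set polytopes of perfect graphs.

We give a deterministic quasi-polynomial time algorithm for all $0/1$ matrices. For a matrix with at most $N$ rows and $N$ columns, it decides in time $N^{O(\log^7N)}$ whether the matrix is the slack matrix of a polytope, or of a cone. Moreover, a negative answer always has a certificate of $O(\log^8N)$ bits. In particular, the problem is not coNP-hard unless NP has quasi-polynomial time algorithms. As an application, we test whether all vertices of a polytope in standard form are $0/1$ in time quasi-polynomial in the input size and the number of $0/1$ vertices.

The proof rests on a structural result: the defects of a $0/1$ matrix that is not a slack matrix cannot depend both on many nearly disjoint rows and on many nearly disjoint columns that avoid those rows.
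\end{abstract}

\section{Introduction}\label{sec:intro}

A polytope can be described by its vertices or by its inequalities, and much of polyhedral combinatorics consists in showing that a list of points and a list of inequalities describe the same set. It is easy to check that the points satisfy the inequalities. The difficulty lies in checking that nothing has been left out of either list. In this paper we study this task for $2$-level polytopes.

Let $P$ be a polytope of dimension at least $1$ with vertices $v_1,\dots,v_n$, and suppose that $P$ is cut out of its affine hull by the inequalities $A_ix\leq b_i$, for $i\in[m]:=\{1,\dots,m\}$. The $m\times n$ matrix with entries $b_i-A_iv_j$ is a \emph{slack matrix} of $P$. We allow redundant rows and repeated columns. Slack matrices of polyhedral cones are defined in the same way, from generators and homogeneous inequalities. These matrices go back to the work of Yannakakis~\cite{yannakakis} on extended formulations.

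The \emph{slack matrix recognition problem} asks whether a given nonnegative matrix is a slack matrix of some polytope. Gouveia, Grappe, Kaibel, Pashkovich, Robinson and Thomas~\cite{gouveia} showed that it is in coNP, that it is solvable in polynomial time for fixed rank, and that it is equivalent to the polyhedral verification problem. The latter is the decision version of the convex hull problem, see~\cite{joswig,kaibel}.

A polytope with a $0/1$ slack matrix is called \emph{$2$-level}. Examples include order polytopes, Birkhoff polytopes, Hanner polytopes and stable set polytopes of perfect graphs; see~\cite{aprile2level,bohn}. The class also appears in discrete geometry under the name of compressed polytopes~\cite{sullivant}, and in optimization as the class on which the first theta body relaxation is exact~\cite{theta}. Our starting point is the following conjecture.

\begin{conj}[Aprile \emph{et al.}~\cite{source}]\label{conj:main}
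Whether a given $0/1$ matrix is a slack matrix of a polytope can be decided in polynomial time.
\end{conj}

In~\cite{source}, polynomial time algorithms are given for recognizing the slack matrices of two subclasses: $2$-level matroid base polytopes and stable set polytopes of perfect graphs. Both algorithms depend on a structural description of the subclass, and no such description is available for $2$-level polytopes in general. Bohn \emph{et al.}~\cite{bohn} recognize general $0/1$ slack matrices by looking up their facets in the list of all $2$-level polytopes of one dimension less, which is feasible only in small dimension. We are not aware of a published quasi-polynomial bound for the problem. Our main result is such a bound.

\begin{thm}\label{thm:main}
Let $S\in\{0,1\}^{m\times n}$ and $N:=\max\{m,n,16\}$. There is a deterministic algorithm that decides in time $N^{O(\log^7N)}$ whether $S$ is a slack matrix of a polytope. The same holds for slack matrices of polyhedral cones.
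\end{thm}

The algorithm is an exhaustive search through short certificates.

\begin{thm}\label{thm:cert}
There is a polynomial time verifier with the following property. A matrix $S$ as in Theorem~\ref{thm:main} fails to be a slack matrix of a polytope (respectively, of a cone) if and only if the verifier accepts $S$ together with some string of $O(\log^8N)$ bits.
\end{thm}

By Theorem~\ref{thm:main}, recognizing $0/1$ slack matrices is not coNP-hard, unless every problem in NP can be solved in quasi-polynomial time.

Three comments help to place these results. First, they do not settle Conjecture~\ref{conj:main}, since our running time is not polynomial. They also say nothing about matrices with arbitrary nonnegative entries. We have not tried to optimize the exponent, and the constants in our proof are large.

Second, we make no assumption on the vertices and facets that may be missing from $S$. This is where the difficulty lies. Bussieck and L\"ubbecke~\cite{bussieck} list the vertices of a polytope efficiently under the \emph{promise} that they are all $0/1$, but a $0/1$ matrix can fail to be a slack matrix because of a fractional vertex. For example, take the $10\times 11$ matrix of slacks of the stable sets of a $5$-cycle in its nonnegativity and edge inequalities. Every integer solution of these inequalities appears as a column, and yet the vertex $(\frac12,\dots,\frac12)$ is missing.

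Third, it matters that the matrix is meant to list all generators of the cone. For an unbounded polyhedron whose extreme directions are not listed, deciding whether a list of vertices is complete is coNP-hard~\cite{khachiyan}, even if all vertices are $0/1$~\cite{boros}.

The closest analogues of Theorems~\ref{thm:main} and~\ref{thm:cert} that we know of concern monotone Boolean duality. That problem is solvable in quasi-polynomial time by a theorem of Fredman and Khachiyan~\cite{fredman}, and its negative instances have certificates of polylogarithmic length~\cite{eiter,kavvadias}. Kobayashi, Kurita and Wasa~\cite{kobayashi} recently showed that it has no polynomial time algorithm under the Exponential Time Hypothesis.

When our algorithm rejects a matrix, it also finds a point and an inequality that exhibit the defect. This allows us to handle polytopes for which only one description is given. Call a facet \emph{$2$-level} if all vertices outside it have the same slack with respect to it.

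\begin{thm}\label{thm:one}
Each of the following tasks can be carried out in time $M^{O(\log^7M)}$, where $M$ is the encoding length of the rational input plus the number $q$ specified below.
\begin{enumerate}
\item Given a nonempty polytope $\{x\in\R^m_+\mid Cx=d\}$ that has $q$ vertices in $\{0,1\}^m$, either list all its vertices and confirm that they are $0/1$, or find a vertex that is not $0/1$.
\item Given a list of points whose convex hull has dimension at least $1$ and has $q$ facets that are $2$-level, either list all its facets and confirm that it is $2$-level, or find a facet that is not $2$-level.
\end{enumerate}
\end{thm}

For comparison, testing whether a polyhedron is integral is coNP-complete~\cite{papadimitriou}. In Theorem~\ref{thm:one}, the running time does not depend on the number of fractional vertices in (i), or on the number of other facets in (ii).

Let us sketch the proof of Theorem~\ref{thm:main}. If $S$ is not a slack matrix, there is a point $x$ satisfying all its rows and an inequality $y$ valid for all its columns such that $x$ violates $y$. We try to shrink the matrix, by passing to faces and to vertex figures, without losing all such pairs. This fails at a row only if every such $x$ has positive slack in it, in which case we call the row \emph{forced}. Forced columns are defined dually. The search predicts which rows and columns are forced, and a certificate lists the places where it has to be corrected. The predictions come from a weight-doubling rule, a technique familiar from the work of Littlestone~\cite{littlestone} and Clarkson~\cite{clarkson}.

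With this rule, many corrections would yield many nearly disjoint forced rows, together with many nearly disjoint forced columns that vanish on them. The core of the paper is to show that this cannot happen. From two such families we construct, by random sampling, a larger family of forced columns. Applying this alternately to the matrix and to its transpose makes the families grow without bound, which is absurd. The sampling step is in the spirit of the probabilistic lemma of~\cite{fredman}: a random object can contain only those members of a short list that are simple.

\smallskip

\noindent{\bfseries Paper Outline.}
Section~\ref{sec:def} recasts the problem in a self-dual form and introduces minors and forced elements. Section~\ref{sec:spread} contains the structural result. In Section~\ref{sec:algorithms} we describe the algorithm and prove Theorems~\ref{thm:main} and~\ref{thm:cert}. Section~\ref{sec:one} deals with polytopes given by one description, and proves Theorem~\ref{thm:one}.

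\section{Configurations, gaps, and minors}\label{sec:def}

In this section we set up a framework in which rows and columns play symmetric roles, and collect its basic properties. We write $\col(S)$ for the set of columns of a matrix $S$. We rely on the following characterization, in which we have transposed the conventions of~\cite{gouveia}.

\begin{thm}[Gouveia \emph{et al.}~\cite{gouveia}]\label{thm:char}
Let $S\in\R_+^{m\times n}$. Then $S$ is a slack matrix of a polyhedral cone if and only if $\cone(\col(S))=\lin(\col(S))\cap\R^m_+$. It is a slack matrix of a polytope of dimension at least $1$ if and only if, in addition, it has rank at least $2$ and its row space contains the all-ones vector.
\end{thm}

The two additional conditions can be tested by Gaussian elimination, so we concentrate on cones. Two rational polyhedral cones are equal if they have the same rational points. We therefore work over $\Q$ throughout.

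A \emph{configuration} is a triple $\calC=(E,A,V)$, where $E$ is a finite-dimensional vector space over $\Q$, $A$ is a finite indexed family of linear forms on $E$, and $V$ is a finite indexed family of vectors of $E$, such that
\[
a(v)\in\{0,1\}\qquad\text{for all }a\in A,\ v\in V.
\]
We call the members of $A$ \emph{rows} and those of $V$ \emph{columns}. A row $a$ and a column $v$ \emph{meet} if $a(v)=1$. A set of rows and a set of columns are \emph{orthogonal} if no member of the former meets a member of the latter. To $\calC$ we associate the cones
\[
K:=\cone(V),\qquad Q:=\{x\in E\mid a(x)\geq0\ \forall a\in A\},\qquad K^*:=\{y\in E^*\mid y(v)\geq 0\ \forall v\in V\}.
\]
Clearly $K\subseteq Q$, and we say that $\calC$ is \emph{exact} if $K=Q$. A \emph{gap} is a pair $(x,y)\in Q\times K^*$ with $y(x)<0$. By Farkas' lemma, the points that occur in a gap are precisely those of $Q\setminus K$. Hence $\calC$ is exact if and only if it has no gap.

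A $0/1$ matrix $S$ defines a configuration with $E=\lin(\col(S))$, whose rows are the coordinate forms and whose columns are the columns of $S$. By Theorem~\ref{thm:char}, this configuration is exact if and only if $S$ is a slack matrix of a cone.

The \emph{dual} of $\calC$ is the configuration $(E^*,V,A)$, in which rows and columns are exchanged. Its gaps are the pairs $(y,x)$ such that $(x,y)$ is a gap of $\calC$.

Let $I\subseteq A$ and $W\subseteq V$ be orthogonal. The \emph{minor} $\calC[I,W]$ is the configuration on the space
\[
\Big(\bigcap_{a\in I}\ker a\Big)\Big/\,\lin(W)
\]
whose rows are the rows outside $I$ that meet no member of $W$, and whose columns are the columns outside $W$ that meet no member of $I$. We keep the same names for the rows and columns that survive. A minor of a minor is again a minor. Passing to $\calC[\{a\},\varnothing]$ is called \emph{deleting} the row $a$, and passing to $\calC[\varnothing,\{v\}]$ is called \emph{contracting} the column $v$. Geometrically, these operations generalize taking a facet and taking a vertex figure.

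\begin{lem}\label{lem:minor}
Every gap $(x,y)$ of $\calC$ with $a(x)=0$ for all $a\in I$ and $y(w)=0$ for all $w\in W$ induces a gap of $\calC[I,W]$. Every gap of $\calC[I,W]$ is induced by such a gap of $\calC$, which can be computed in polynomial time.
\end{lem}

\begin{proof}
The first claim is immediate. For the second, take a gap of the minor, and represent it by a vector $x\in\bigcap_{a\in I}\ker a$ and a form $y\in E^*$ vanishing on $W$. For $\mu\geq0$, let
\[
x':=x+\mu\sum_{w\in W}w,\qquad y':=y+\mu\sum_{a\in I}a.
\]
As $I$ and $W$ are orthogonal, $(x',y')$ represents the same gap. A row that is not in the minor either belongs to $I$, and then vanishes on $x'$, or meets a member of $W$, and then is nonnegative on $x'$ for large $\mu$. Thus $x'\in Q$ for large $\mu$, and in the same way $y'\in K^*$.
\end{proof}

A row $a$ is \emph{forced} if $a(x)>0$ for every gap $(x,y)$. A column $v$ is \emph{forced} if $y(v)>0$ for every gap $(x,y)$. We will use three consequences of Lemma~\ref{lem:minor} without further mention:
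\begin{itemize}
\item every minor of an exact configuration is exact;
\item a row (column) is forced if and only if deleting (contracting) it gives an exact configuration;
\item a forced row or column remains forced in every minor in which it survives.
\end{itemize}

We call $x\in E$ \emph{integral} if $a(x)$ is an integer for every row $a$. The next lemma shows that a forced column repairs every point of $Q$, at a price controlled by a forced row. The subtraction of a column in part (ii) is the usual device for $2$-level polytopes, see~\cite{sullivant}.

\begin{lem}\label{lem:repair}
Let $a$ be a forced row and $u$ a forced column with $a(u)=0$, and let $x\in Q$.
\begin{enumerate}
\item We have $x+a(x)u\in K$.
\item If $x$ is integral and $a(x)>0$, then $x+u-v\in Q$ for some column $v$ that meets $a$.
\item If $\calC$ is not exact, then $u$ meets some row and $a$ meets some column.
\end{enumerate}
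\end{lem}

\begin{proof}
Since contracting $u$ gives an exact configuration, we can write $x=\beta u+\sum_v\alpha_vv$ with $\beta\in\Q$ and $\alpha_v\geq0$ for all $v$.

(i) Let $p$ be the sum of the terms $\alpha_vv$ over the columns $v$ that meet $a$. The coefficients of these terms add up to $a(x)$. Put $z:=x+a(x)u-p$. If a row $r$ does not meet $u$, then $r(p)\leq r(x)$. If it does, then $r(p)\leq a(x)$. Hence $z\in Q$. Since $a(z)=0$ and $a$ is forced, $z\in K$. Therefore $x+a(x)u=z+p\in K$.

(ii) Choose a column $v$ that meets $a$ and has $\alpha_v>0$. If a row $r$ meets $v$ but not $u$, then $r(x)\geq\alpha_v>0$, so $r(x)\geq1$. Hence $x+u-v\in Q$.

(iii) If $u$ meets no row, then $-u\in Q$. As $a(-u)=0$, we get $-u\in K$, and then (i) gives $Q=K$. The other claim follows by duality.
\end{proof}

A configuration is \emph{trivial} if no row meets any column. Our search will end at a trivial minor.

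\begin{lem}\label{lem:trivial}
\leavevmode
\begin{enumerate}
\item A configuration that is neither exact nor trivial has an unforced row and an unforced column.
\item Given a trivial configuration, one can find a gap or conclude that there is none in polynomial time.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $(x,y)$ be a gap, and let $v$ be a column that meets some row. Let $\varepsilon$ be the minimum of $r(x)$ over the rows $r$ that meet $v$. Then $(x-\varepsilon v,y)$ is a gap, and a row attaining the minimum vanishes on $x-\varepsilon v$. This row is unforced. By duality there is also an unforced column.

(ii) Let $y:=-\sum_{a\in A}a$. This form vanishes on all columns, so $y\in K^*$. By linear programming we look for $x\in Q$ with $y(x)<0$. If there is none, then $Q$ is the subspace $\bigcap_{a\in A}\ker a$. We then test whether each vector of a basis of $Q$, and its negative, belongs to $K$. If all tests succeed, then $K=Q$. Otherwise Farkas' lemma provides a gap.
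\end{proof}

\section{Spread families of forced rows and columns}\label{sec:spread}

From now on we fix $N\geq16$, and all configurations have at most $N$ rows and at most $N$ columns. We set
\[
\ell:=\lceil\log_2N\rceil,\qquad \eta:=\frac{1}{2^{11}\ell^2},\qquad R:=\frac{8\ell}{\eta^2}=2^{25}\ell^5,\qquad k_0:=64R\ell=2^{31}\ell^6.
\]
Note that $\ell\geq4$, and hence $1+\ln N\leq\ell$.

A \emph{spread family of rows} is a multiset of forced rows such that every column meets at most $\ell$ of its members. A \emph{spread family of columns} is a multiset of forced columns such that every row meets at most $\ell$ of its members. Members are always counted with multiplicity. The goal of this section is to prove the following.

\begin{prop}\label{prop:main}
If a configuration has a spread family of rows and a spread family of columns that are orthogonal and have at least $2k_0$ members each, then it is exact.
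\end{prop}

\subsection{A sampling lemma}

Suppose that a combination of columns exceeds a point $x$ only slightly in every row. We sample from this combination and subtract almost all of the corresponding multiple of $x$. Much of the sample cancels, but its trace on the rows where $x$ vanishes remains. The lemma below says that no single column can account for much of this trace.

\begin{lem}\label{lem:sampling}
Let $x\in Q$ be integral, and let $p=\sum_v\alpha_vv$, with $\alpha_v\geq0$ for all $v$, satisfy
\[
r(x)\leq r(p)\leq r(x)+\ell/k_0\qquad\text{for every row }r.
\]
Let $Z$ be a set of rows that vanish on $x$. Let $G$ be a set of columns, each meeting some row of $Z$, such that $\alpha(G):=\sum_{v\in G}\alpha_v\geq1/(2\ell)$. Then there are $z\in Q$ and $Y\subseteq Z$ with the following properties.
\begin{enumerate}
\item For every row $r$ we have $r(z)\leq3\eta R\max\{r(x),1\}$.
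\item We have $|Y|\geq R\,\alpha(G)/2$, and $r(z)=1$ for all $r\in Y$.
\item If $w$ is a column such that $r(z)>0$ for every $r\in Z$ that meets $w$, then $w$ meets at most $2\ell$ rows of $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\xi_v$, for $v\in V$, be independent Poisson random variables with means $R\alpha_v$. Call $v$ \emph{sampled} if $\xi_v\geq1$, and put
\[
f:=\sum_v\xi_vv,\qquad z:=f-(1-\eta)Rx.
\]
For every row $r$, the variable $r(f)$ is Poisson with mean $Rr(p)$. If $r(x)=0$, this mean is at most $\delta:=R\ell/k_0=1/64$, and $r(z)=r(f)$. We show that, with positive probability, $z\in Q$ and all three properties hold for a suitable $Y$.

\smallskip

(i) Let $r$ be a row with $r(x)\geq1$. By the Chernoff bound for Poisson variables,
\[
\Pr\big[\,|r(f)-Rr(p)|\geq\eta Rr(p)\,\big]\leq2e^{-\eta^2R/3}=2e^{-8\ell/3}.
\]
Outside this event we have $(1-\eta)Rr(x)\leq r(f)\leq(1+\eta)(Rr(x)+\delta)$, which gives $0\leq r(z)\leq3\eta Rr(x)$. If instead $r(x)=0$, then $\Pr[r(f)\geq2\ell]\leq\delta^{2\ell}$, and outside this event $0\leq r(z)\leq2\ell\leq3\eta R$. There are at most $2^\ell$ rows. Hence $z\in Q$ and (i) hold with probability at least $15/16$.

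\smallskip

(ii) For each $v\in G$ fix a row $r_v\in Z$ that meets $v$. Call $v\in G$ \emph{isolated} if it is sampled and $r_v(f)=1$. In that case $v$ is the only sampled column that meets $r_v$. Let
\[
Y:=\{r_v\mid v\text{ is isolated}\}.
\]
Then $|Y|$ is the number of isolated columns, and $r(z)=1$ for all $r\in Y$. A column $v\in G$ is isolated with probability
\[
R\alpha_v\,e^{-Rr_v(p)}\geq(1-\delta)R\alpha_v.
\]
Let $X:=\sum_{v\in G}\xi_v$, which is Poisson with mean $R\alpha(G)\geq256$. The nonnegative variable $X-|Y|$ has expectation at most $\delta R\alpha(G)$. By Markov's inequality, it exceeds $R\alpha(G)/4$ with probability at most $1/16$. By Chebyshev's inequality, $X<3R\alpha(G)/4$ with probability at most $1/16$. Hence (ii) holds with probability at least $7/8$.

\smallskip

(iii) Fix a column $w$, and let $Z_w$ be the set of rows of $Z$ that meet $w$. We reveal some of the variables $\xi_v$ in steps. In each step, take the first row $r\in Z_w$ that meets none of the sampled columns revealed so far, and reveal $\xi_v$ for all unrevealed columns $v$ that meet $r$. Stop if there is no such row, or if all the values revealed in this step are zero. In the latter case $r(f)=0$. Let $T$ be the sum of all revealed values.

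Given the past, the sum $\xi$ of the values revealed in one step is Poisson with some mean $\mu\leq\delta$. Therefore
\[
\E\big[2^{\xi}\,\mathbf 1_{\xi\geq1}\big]=e^{\mu}-e^{-\mu}\leq\tfrac12.
\]
We claim that, from any state of the process, the sum $T'$ of the values still to be revealed satisfies $\E[2^{T'}]\leq2$. This is clear if the process has stopped. Otherwise, by induction on the number of rows still to be considered, $\E[2^{T'}]\leq\Pr[\xi=0]+\frac12\cdot2\leq2$. In particular $\E[2^T]\leq2$, so $\Pr[T>2\ell]\leq2^{-2\ell}$. Thus, with probability at least $15/16$, we have $T\leq2\ell$ for every column $w$.

Assume that this holds, and let $w$ be as in (iii). No row of $Z_w$ has $r(f)=0$. So when the process stops, it has revealed at most $2\ell$ sampled columns, and every row of $Z_w$ meets one of them. If $v$ is isolated and $r_v\in Z_w$, then $v$ must be one of these columns. Hence $|Y\cap Z_w|\leq2\ell$.

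\smallskip

The failure probabilities add up to at most $1/4$, which concludes the proof.
\end{proof}

\subsection{Enlarging a spread family}

We now show that a sufficiently large spread family of columns can be traded for one that is twice as large as the family of rows.

\begin{lem}\label{lem:amplify}
Suppose that $\calC$ is not exact, and that it has a spread family $\calI$ of $s\geq1$ rows and a spread family $\calU$ of $k\geq k_0$ columns that are orthogonal. Then some non-exact minor of $\calC$ has a spread family of at least $s/2$ rows and a spread family of $2s$ columns that are orthogonal.
\end{lem}

\begin{proof}
Let $\sigma:=\sum_{a\in\calI}a$. For every column $v$, the value $\sigma(v)$ is an integer between $0$ and $\ell$, and $\sigma(u)=0$ for all $u\in\calU$. Contracting an unforced column $v$ with $\sigma(v)=0$ preserves all the hypotheses. We may therefore assume that
\begin{equation}\label{eq:forced}
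\text{every column $v$ with $\sigma(v)=0$ is forced.}
\end{equation}
We will find the new family among these columns.

\smallskip

\emph{Step 1: a minimal point.} Choose an integral point $x\in Q\setminus K$ for which $D:=\sigma(x)$ is minimum. As the rows of $\calI$ are forced, $a(x)\geq1$ for all $a\in\calI$. In particular $D\geq s$. Minimality has two consequences.

First, every column $v$ with $\sigma(v)>0$ meets a row that vanishes on $x$. Otherwise $x-v$ would be an integral point of $Q\setminus K$ with $\sigma(x-v)<D$. We fix one such row $r_v$ for each of these columns.

Second, $x+u\in K$ for all $u\in\calU$. Indeed, Lemma~\ref{lem:repair}(ii) gives a column $v$ with $\sigma(v)>0$ such that $x+u-v\in Q$. This point is integral and $\sigma(x+u-v)<D$, so it belongs to $K$. Then so does $x+u$.

Averaging over $\calU$, we can write
\[
p:=x+\frac1k\sum_{u\in\calU}u=\sum_v\alpha_vv,\qquad\alpha_v\geq0.
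\]
Since $\calU$ is spread, $r(x)\leq r(p)\leq r(x)+\ell/k_0$ for every row $r$. From $\sum_v\alpha_v\sigma(v)=D$ we see that the columns with $\sigma(v)>0$ have total $\alpha$-weight at least $D/\ell$. Each row $r_v$ meets at most an $\ell/k\leq1/2$ fraction of the members of $\calU$. So there is $u_0\in\calU$ such that
\[
G:=\{v\in V\mid\sigma(v)>0,\ r_v(u_0)=0\}\qquad\text{satisfies}\qquad\alpha(G)\geq\frac{D}{2\ell}.
\]

\smallskip

\emph{Step 2: many forced columns.} Let $Z$ be the set of rows that vanish on both $x$ and $u_0$. Lemma~\ref{lem:sampling} gives a point $z\in Q$ and a set $Y\subseteq Z$ with $|Y|\geq RD/(4\ell)$. Choose $a_0\in\calI$ with $a_0(x)\leq D/s$. By Lemma~\ref{lem:repair}(i), we can write
\begin{equation}\label{eq:beta}
z+a_0(z)\,u_0=\sum_w\beta_ww,\qquad\beta_w\geq0.
\end{equation}
If $\beta_w>0$ and $r\in Z$ meets $w$, then $r(z)\geq\beta_w>0$. By Lemma~\ref{lem:sampling}(iii), every column with $\beta_w>0$ thus meets at most $2\ell$ rows of $Y$. Applying $\sum_{r\in Y}r$ to~\eqref{eq:beta}, we obtain $|Y|\leq2\ell\sum_w\beta_w$, and hence
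\[
\sum_w\beta_w\geq\frac{RD}{8\ell^2}.
\]
On the other hand, applying $\sigma$ to~\eqref{eq:beta} and using Lemma~\ref{lem:sampling}(i), we obtain
\[
\sum_{w:\,\sigma(w)>0}\beta_w\leq\sigma(z)\leq3\eta RD\leq\frac{RD}{16\ell^2}.
\]
Consequently,
\begin{equation}\label{eq:mass}
\sum_{w:\,\sigma(w)=0}\beta_w\geq\frac{RD}{16\ell^2}.
\end{equation}
The columns in this sum are forced, by~\eqref{eq:forced}. For every row $r$, \eqref{eq:beta} and Lemma~\ref{lem:sampling}(i) also give
\begin{equation}\label{eq:load}
\sum_w\beta_w\,r(w)\leq r(z)+a_0(z)\leq3\eta R\Big(\max\{r(x),1\}+\frac Ds\Big).
\end{equation}

\smallskip

\emph{Step 3: removing the rows on which $x$ is large.} Let $\tau:=2\ell D/s\geq1$, and let $H$ be the set of rows $r$ with $r(x)\geq\tau$. Let $\lambda>0$ be the least number with $x+\lambda u_0\in K$. One of the inequalities defining $K$ is tight at this point and violated for smaller $\lambda$. That is, there is $y\in K^*$ with $y(x+\lambda u_0)=0$ and $y(x)<0$. Write
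\[
x+\lambda u_0=\sum_v\gamma_vv,\qquad\gamma_v\geq0.
\]
Then $y(v)=0$ whenever $\gamma_v>0$. Moreover $\sum_v\gamma_v\sigma(v)=D$, and $\sum_v\gamma_vr(v)\geq\tau$ for all $r\in H$. So $\gamma/\tau$ is a fractional cover of $H$ by columns, and it has cost $D/\tau$ if column $v$ costs $\sigma(v)$.

By the analysis of the greedy algorithm for weighted set cover~\cite{chvatal}, a fractional cover of at most $N$ elements can be replaced by a cover, within its support, that costs at most $1+\ln N\leq\ell$ times as much. Hence there is a set $W$ of columns on which $y$ vanishes, such that every row of $H$ meets a member of $W$ and
\[
\sum_{v\in W}\sigma(v)\leq\frac{\ell D}{\tau}=\frac s2.
\]
Let $\calC':=\calC[\varnothing,W]$. The gap $(x,y)$ induces a gap of $\calC'$, so $\calC'$ is not exact. At least $s/2$ members of $\calI$ survive in $\calC'$, and they form a spread family. No forced column belongs to $W$, so all columns in~\eqref{eq:mass} survive. No row of $H$ survives.

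\smallskip

\emph{Step 4: the new family.} Draw $2s$ columns independently from those with $\sigma(w)=0$, with probabilities proportional to $\beta_w$. They are forced in $\calC'$, and orthogonal to the surviving members of $\calI$. For a row $r$ of $\calC'$, the right-hand side of~\eqref{eq:load} is at most $3\eta R(2\ell+1)D/s\leq7\eta R\ell D/s$. By~\eqref{eq:mass}, a single draw meets $r$ with probability at most
\[
\pi:=\frac{112\,\eta\ell^3}{s}\leq\frac{\ell}{12s}.
\]
The probability that more than $\ell$ of the draws meet $r$ is therefore at most
\[
\binom{2s}{\ell+1}\pi^{\ell+1}\leq\frac{(\ell/6)^{\ell+1}}{(\ell+1)!}\leq\Big(\frac e6\Big)^{\ell+1}<2^{-\ell-1}.
\]
There are at most $2^\ell$ rows, so with positive probability the draws form a spread family of columns of $\calC'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Suppose that the statement fails. Consider all non-exact configurations, together with orthogonal spread families of rows and of columns, such that both families have at least $k_0$ members and the larger one has at least $2k_0$. By Lemma~\ref{lem:repair}(iii), every member of either family meets some row or column. As the families are spread, each has at most $\ell N$ members. We can thus choose an example in which the size $s$ of the larger family is maximum.

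Passing to the dual if necessary, we may assume that the larger family consists of rows. Lemma~\ref{lem:amplify} then gives an example with families of sizes at least $s/2\geq k_0$ and $2s$. This contradicts the choice of $s$.
\end{proof}

\section{Algorithms}\label{sec:algorithms}

In this section we turn Proposition~\ref{prop:main} into an algorithm for arbitrary configurations. A configuration is given by the coordinates of its rows and columns in a basis of $E$.

\begin{thm}\label{thm:config}
There is a deterministic algorithm that, given a configuration of encoding length $L$ with at most $N$ rows and $N$ columns, finds a gap or correctly reports that the configuration is exact, in time $N^{O(\log^7N)}L^{O(1)}$.
\end{thm}

\subsection{A guided search}

We describe a procedure that deletes rows and contracts columns until the current minor is trivial. Most of its steps are \emph{default steps}, which follow a fixed rule. The others are \emph{guided steps}, which are specified by an advice string. Until the very end, the procedure only looks at the $0/1$ matrix $(a(v))$.

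Let $t:=2k_0$, and fix an order on the rows and on the columns. Each column is either \emph{open} or \emph{closed}, and initially all columns are open. The procedure runs in rounds. At the start of a round, let $n_0$ be the number of open columns, and let $\calI$ and $\calU$ be empty multisets. We write $\sigma(v)$ for the number of members of $\calI$ that meet a column $v$, and $\nu(r)$ for the number of members of $\calU$ that meet a row $r$. A round has two phases.

\smallskip

\emph{Row phase.} The weight of a column $v$ is $2^{\sigma(v)}/n_0$ if $v$ is open, and $2^{\sigma(v)}/N$ if $v$ is closed. A row is \emph{light} if the columns of the current minor that meet it have total weight at most $1/(2t)$. Repeat the following until $|\calI|=t$.
\begin{enumerate}[label=(R\arabic*),leftmargin=12mm]
\item If there is a light row, consider the first one. The default step deletes it. The guided alternative keeps it and adds a copy of it to $\calI$.
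\item If there is no light row, a guided step names a row and deletes it.
\end{enumerate}

\smallskip

\emph{Column phase.} The weight of a row $r$ is $2^{\nu(r)}/N$. A \emph{candidate} is a column $v$ with $\sigma(v)=0$. It is \emph{light} if the rows of the current minor that meet it have total weight at most $1/(2t)$. Repeat the following until the round ends.
\begin{enumerate}[label=(C\arabic*),leftmargin=12mm]
\item If there is a light candidate, consider the first one. The default step contracts it. The guided alternative keeps it and adds a copy of it to $\calU$.
\item If there is no light candidate, a guided step either names a candidate and contracts it, or closes all candidates and ends the round.
\end{enumerate}

\smallskip

The procedure stops as soon as the current minor is trivial. It then applies Lemma~\ref{lem:trivial}(ii), and the run \emph{succeeds} if a gap is found. A run is abandoned if it starts a round with no open column, if it tries to delete a member of $\calI$ or to contract a member of $\calU$, or if its advice does not specify a legal step when one is needed.

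\begin{lem}\label{lem:run}
If $\calC$ is not exact, then some run succeeds after at most $10t(\ell+1)$ guided steps.
\end{lem}

\begin{proof}
Consider the run that makes the following choices, where ``forced'' refers to the current minor. In (R1) and (C1), it takes the guided alternative exactly when the row or column under consideration is forced. In (R2), it names an unforced row. In (C2), it names an unforced candidate if there is one, and otherwise ends the round.

This run only deletes unforced rows and only contracts unforced columns, so the current minor is never exact. All members of $\calI$ and $\calU$ are forced, and so are all closed columns. By Lemma~\ref{lem:trivial}(i), as long as the minor is not trivial, there is an unforced row to name in (R2), and there is an open column. Hence the run is never abandoned, and it succeeds when it stops. Every default step removes a row or a column. It remains to bound the number of guided steps in a round, and the number of rounds.

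At the start of the row phase, the columns have total weight at most $2$. Adding a light row to $\calI$ doubles the weights of the columns that meet it, and so adds at most $1/(2t)$ to the total. The weight added during the whole phase is therefore at most $1/2$. This has three consequences.
\begin{enumerate}
\item Each step (R2) removes columns of total weight more than $1/(2t)$, so there are fewer than $5t$ such steps.
\item Every column starts with weight at least $1/N$ and gains at most $1/2$. So $2^{\sigma(v)}\leq1+N/2\leq2^\ell$, and $\calI$ is a spread family.
\item An open column with $\sigma(v)>0$ has gained weight at least $1/n_0$. So there are at most $n_0/2$ such columns.
\end{enumerate}

In the column phase we only contract candidates. Thus all $t$ members of $\calI$ survive, and $\calI$ remains a spread family, orthogonal to $\calU$. The rows start with total weight at most $1$. As long as $|\calU|\leq t$, the weight added is at most $1/2$, and as in (ii) we see that $\calU$ is a spread family. Since the current minor is not exact, Proposition~\ref{prop:main} shows that $|\calU|$ never reaches $t$. As in (i), there are fewer than $3t$ contractions in (C2).

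A round therefore has at most $t+5t+(t-1)+3t+1=10t$ guided steps. When it ends, all candidates are closed, so by (iii) at most $n_0/2$ columns are still open. After $\ell+1$ complete rounds no open column would remain. Hence the run stops within $\ell+1$ rounds.
\end{proof}

\subsection{Concluding the proof}

\begin{proof}[Proof of Theorem~\ref{thm:config}]
A run has at most $2N$ default steps. It is determined by listing, for each guided step, the number of default steps since the previous guided step and the choice that is made. This takes $O(\log N)$ bits per guided step. A run with at most $10t(\ell+1)=O(\log^7N)$ guided steps is thus described by an advice string of $O(\log^8N)$ bits. It can be simulated in polynomial time, because the final minor can be computed directly from $\calC$ and the sets of deleted rows and contracted columns.

We try all these strings. If a run succeeds, then Lemma~\ref{lem:minor} lifts the gap it has found to a gap of $\calC$. If no run succeeds, then $\calC$ is exact by Lemma~\ref{lem:run}. The number of strings is $2^{O(\log^8N)}=N^{O(\log^7N)}$.
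\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:cert}]
The configuration defined by $S$ has encoding length polynomial in $N$. By Theorem~\ref{thm:char}, it is exact if and only if $S$ is a slack matrix of a cone. For polytopes, we first test the two additional conditions in Theorem~\ref{thm:char}, and conclude that $S$ is not a slack matrix if one of them fails. Theorem~\ref{thm:main} now follows from Theorem~\ref{thm:config}. For Theorem~\ref{thm:cert}, the verifier simulates the run described by the given string, and accepts if this run succeeds.
\end{proof}

\section{Polytopes given by one description}\label{sec:one}

We finally use gaps to construct the missing description of a polytope, one element at a time. We stop at the first element that does not have $0/1$ slacks, so that Theorem~\ref{thm:config} applies at every stage.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
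(i) Let $P=\{x\in\R^m_+\mid Cx=d\}$. We work in the space
\[
E:=\{(x,x_0)\in\Q^m\times\Q\mid Cx=x_0d\},
\]
and take the $m+1$ coordinate forms as rows. Since $P$ is nonempty and bounded, $Q$ is generated by the vectors $(v,1)$, where $v$ is a vertex of $P$. The columns are the vectors $(v,1)$ for the $0/1$ vertices $v$ found so far. Initially there are none.

Apply Theorem~\ref{thm:config}. If the configuration is exact, then all vertices have been found. Otherwise we obtain a form $y$ that is nonnegative on all columns but not on $Q$. By linear programming, we find a vertex $v$ of $P$ that minimizes $y(v,1)$. The minimum is negative, so $v$ is new. If $v$ is not $0/1$, we output it and stop. Otherwise we add the column $(v,1)$ and repeat.

\smallskip

(ii) Using linear programming, discard the points that are not vertices of the convex hull $P$. Take as columns the vectors $(v,1)$, where $v$ is a vertex of $P$, and let $E$ be their span. The rows are the $2$-level facets found so far, each scaled so that its values on the columns are $0$ and $1$. Initially there are none.

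Apply Theorem~\ref{thm:config}. If the configuration is exact, then all facets have been found. Otherwise we obtain a point $x\in Q\setminus K$. The vertices of the polytope
\[
\Big\{a\in K^*\ \Big|\ \sum_{v\in V}a(v)=1\Big\}
\]
correspond to the facets of $P$. By linear programming, we find a vertex $a$ of this polytope that minimizes $a(x)$. The minimum is negative, so the corresponding facet is new. If it is not $2$-level, we output it and stop. Otherwise we scale it, add it as a row and repeat.

\smallskip

In both cases there are at most $q+1$ iterations. Every configuration that occurs has $O(M)$ rows and columns, and encoding length polynomial in $M$. The claimed running time follows.
\end{proof}

Part (i) also gives a test for $2$-levelness from an inequality description. Remove the redundant inequalities, and scale each remaining one so that its maximum slack is $1$. The vectors of slacks then form a polytope in standard form, and all its vertices are $0/1$ if and only if the original polytope is $2$-level.

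\end{document}
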